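\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bW}{\mathbf W}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newcommand{\blk}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
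\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\newtheorem{alg}[thm]{Procedure}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf The Gelfand--Levitan theorem for higher-order\\[0.2cm]
differential operators on the half-line}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We describe all spectral measures of formally self-adjoint differential operators of any even order $n=2p$ on the half-line. The coefficients may be distributions, and nothing is assumed about their behavior at infinity. A non-negative $p\times p$ matrix measure is spectral if and only if three conditions hold. It decays superexponentially on the negative half-axis; one diagonal entry satisfies the classical Gelfand--Levitan condition; and on the positive half-axis it is exponentially close, at every rate, to measures of rank one whose directions are iterated Cauchy integrals of $p-1$ scalar functions. The measure determines the operator. The proof is constructive, and the solvability of the auxiliary equations is derived from the positivity of the measure.

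\vspace{0.5cm}

\section{Introduction}

Let $n=2p$, $p\ge1$. Our subject is the equation
\begin{equation}\label{eq}
(-1)^p y^{[n]}=\la y,\qquad x\in(0,\infty),
\end{equation}
where $y^{[0]}=y$ and $y^{[k]}=(y^{[k-1]})'-\sum_{j=1}^k f_{k,j}y^{[j-1]}$ are the quasi-derivatives generated by a lower-triangular matrix function $F=[f_{k,j}]_{k,j=1}^n$. For the column $Y=(y^{[j-1]})_{j=1}^n$, it reads
\begin{equation}\label{sys}
Y'=(\Lambda(\la)+F(x))Y,\qquad \Lambda(\la)=\sum_{j=1}^{n-1}E_{j,j+1}+(-1)^p\la E_{n,1},
\end{equation}
where $E_{j,k}$ are the matrix units. Split $Y$ into the columns
$$
u=(y^{[j-1]})_{j=1}^p,\qquad v=((-1)^{p-j}y^{[n-j]})_{j=1}^p,
$$
and define the antidiagonal matrix $B$ by $Y^*BY=u^*v-v^*u$. Block matrices always refer to the coordinates $(u,v)$, so $B=\blk{0}{I}{-I}{0}$. Entries and triangularity of $n\times n$ matrices refer to the coordinates $Y$. \emph{Unipotent} means lower-triangular with unit diagonal.

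\begin{df}
A lower-triangular matrix function $F$ belongs to the class $\bW$ if

\textbf{(W-1)} its diagonal entries are in $L_{2,loc}[0,\infty)$, its other entries are in $L_{1,loc}[0,\infty)$, and $\tr F=0$;

\textbf{(W-2)} $F^*B+BF=0$.

The class $\bW[0,a]$ is defined in the same way on the segment $[0,a]$.
\end{df}

Condition (W-2) is formal self-adjointness. The class $\bW$ covers the self-adjoint expressions $(-1)^py^{(n)}+p_{n-2}y^{(n-2)}+\dots$ with locally integrable coefficients in divergence form, and also those with the distribution coefficients of Mirzoev and Shkalikov \cite{MS}. For $n=2$ it corresponds to all real potentials in $W^{-1}_{2,loc}$.

Let $\cC(x,\la)$ be the fundamental matrix of \eqref{sys} with $\cC(0,\la)=I$, and write $X^\#(\la)=X(\bar\la)^*$. By (W-2), $\cC^\#B\,\cC=B$, and every solution satisfies
\begin{equation}\label{lagr}
\Im(u^*v)\big|_{x_1}^{x_2}=-\Im\la\int_{x_1}^{x_2}|y|^2dx.
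\end{equation}
A $p\times p$ function $M=M^\#$, holomorphic in $\mathbb C\setminus\mathbb R$, is a \emph{Weyl function on $[0,a]$} if
\begin{equation}\label{disc}
\Im(u^*v)(a)\ge0\quad\text{for all solutions with } v(0)=M(\la)u(0),\quad \Im\la>0.
\end{equation}
It is a \emph{Weyl function} if this holds for every $a>0$. Then $\Im M\ge0$ for $\Im\la>0$, and $M(iy)=o(y)$ by Lemmas~\ref{lem:dir} and~\ref{lem:disc} below. Hence
\begin{equation}\label{nev}
M(\la)=H+\int_{\mathbb R}\Bigl(\frac1{t-\la}-\frac t{1+t^2}\Bigr)d\Sigma(t),\qquad H=H^*.
\end{equation}
We call $\Sigma$ a \emph{spectral measure} of $F$. In the limit-point case, it is the spectral matrix of the self-adjoint operator with the Dirichlet condition $u(0)=0$. In the other cases, the definition includes the spectral matrices of all self-adjoint realizations given by $u(0)=0$ and conditions at infinity (see \cite{Atk,Nai}).

Two matrices $F,\tilde F$ are \emph{equivalent} if $\tilde\cC(x,\la)=g(x)\cC(x,\la)g(0)^{-1}$, where $g$ is absolutely continuous and unipotent, $g^*Bg=B$, and $g(0)=\blk{I}{0}{H}{I}$. This is only a change of quasi-derivatives. It preserves the solutions $y$ and the spectral measures, and it adds $H$ to the Weyl functions.

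\begin{prob}\label{ip}
Decide whether a given measure $\Sigma$ is a spectral measure of some $F\in\bW$, and if it is, find $F$.
\end{prob}

\subsection{Historical background}

For $n=2$, Problem~\ref{ip} is the problem solved by Gelfand and Levitan \cite{GL}. Their essential condition is the local regularity of a Fourier transform of $\Sigma-\Sigma^0$, where $\Sigma^0$ is the free measure. The potential may behave arbitrarily at infinity. The local nature of this theory was later brought out by Simon \cite{Sim} and Remling \cite{Rem}.

The proof in \cite{GL} uses Volterra transformation operators. For $n>2$, these were constructed and applied to inverse problems by Sakhnovich \cite{Sakh} and Khachatryan \cite{Kh} when the coefficients are analytic. Without analyticity they need not exist (Matsaev \cite{Mats}, Malamud \cite{Mal}). Andersson \cite{And} proved a uniqueness theorem for a particular class of higher-order equations by Paley--Wiener methods.

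The subsequent existence theory uses richer data. Leibenzon \cite{Leib} worked with $n-1$ spectra and their weight numbers. Yurko \cite{Yur92,Yur95,Yur02} solved inverse problems by the $n\times n$ Weyl--Yurko matrix, on a finite interval and, for summable coefficients, on the half-line. Beals, Deift and Tomei \cite{BDT} treated scattering on the line. For distribution coefficients, Bondarenko proved uniqueness \cite{B21} and, on a finite interval, local solvability and stability \cite{B23}, solvability in the self-adjoint case \cite{B24}, and uniform stability \cite{B26}. These three existence and stability results require simple separated spectra and a model problem with the same spectral asymptotics. Removing such restrictions and admitting stronger singularities are among the questions raised in \cite{B23}, the starting point of the present work.

None of these theories applies to general coefficients on the half-line. There the Weyl--Yurko matrix is not defined, and the spectral measure is the available characteristic. As far as we know, the spectral measures have not been described for any order $n\ge4$.

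\subsection{Main results}

Throughout, $r=|\la|^{1/n}$, and $r=|t|^{1/n}$ for a real spectral parameter $t$. For $k=\overline{1,n-1}$, put
$$
\Gamma_k=\{t\in\mathbb R\colon (-1)^{p-k}t>0\},\qquad
\sigma_k^0(t)=\frac{(-1)^{p-k}}{\pi}\,r\sin\frac{\pi k}n .
$$

\begin{df}\label{df:chain}
Rows $\xi^k(\la)=(\xi^k_1,\dots,\xi^k_k,1,0,\dots,0)\in\mathbb C^p$, $k=\overline{0,p-1}$, defined for $|\la|>R$ with some $R$, form an \emph{admissible chain} if, for $k=\overline{1,p-1}$:

\textbf{(A-1)} $\xi^k$ is holomorphic off $\Gamma_k$, it is continuous up to both sides of the cut, and $\xi^k_j=O(r^{k+1-j})$;

\textbf{(A-2)} for $t\in\Gamma_k$,
$$
\xi^k(t+i0)-\xi^k(t-i0)=-2\pi i\,\sigma_k(t)\,\xi^{k-1}(t),\qquad \sigma_k=\sigma_k^0\,(1+h_k(r)),
$$
where the complex function $h_k$ is square integrable near infinity and tends to zero.
\end{df}

Admissible chains are explicit. After increasing $R$, conditions (A-1) and (A-2) give
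\begin{equation}\label{nik}
\xi^k(\la)=b_k(\la)-\int_{\Gamma_k,\ |t|>R}\frac{\la\,\sigma_k(t)\,\xi^{k-1}(t)}{t\,(t-\la)}\,dt,
\end{equation}
where $b_k$ is holomorphic at infinity. Conversely, \eqref{nik} produces an admissible chain from arbitrary $h_1,\dots,h_{p-1}\in W_2^1$. This is the recursion that defines Nikishin systems \cite{Nik}.

\begin{thm}\label{thm}
A locally finite non-negative $p\times p$ matrix measure $\Sigma$ on $\mathbb R$ is a spectral measure of some $F\in\bW$ if and only if the following conditions hold.

\textbf{(S-1)} $\int_{-\infty}^0e^{ar}\,d\tr\Sigma(t)<\infty$ for every $a>0$.

\textbf{(S-2)} The measure
$$
d\mu(r)=\frac{\pi}{n\,r^n}\,d\Sigma_{pp}(r^n)-dr\quad (r>1),\qquad d\mu(r)=0\quad(r\le1),
$$
is tempered, and its Fourier transform $\hat\mu$ belongs to $L_{2,loc}(\mathbb R)$.

\textbf{(S-3)} For every $a>0$, there is an admissible chain such that, with $\xi=\xi^{p-1}$ and $\eta_j=e_j-\xi_je_p$,
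$$
\int_{2R}^\infty e^{ar}\,\eta_j(t)^*\,d\Sigma(t)\,\eta_j(t)<\infty,\qquad j=\overline{1,p-1}.
$$

The measure $\Sigma$ determines $F$ up to equivalence.
\end{thm}

Here $e_j$ are the unit columns. For $p=1$, condition (S-3) is empty, and we recover the Gelfand--Levitan theorem for potentials in $W^{-1}_{2,loc}$. For $p\ge2$, it says that $d\Sigma$ is exponentially close to the rank-one measure $\xi^*\xi\,d\Sigma_{pp}$. Thus the $n-1$ real coefficients of the equation correspond to $p-1$ complex functions $h_k$ and one real measure $\Sigma_{pp}$.

\begin{example}
For $n=4$, a chain is given by $\xi=(-m,1)$. Here $m(\la)=O(|\la|^{1/4})$ is holomorphic near infinity off the negative half-axis, where its jump is $-i\sqrt2\,r(1+h_1(r))$. For $F=0$, $m=-\la^{1/4}$. If the spectrum $\{\la_l\}$ is discrete, with orthonormal eigenfunctions $y_l$, then (S-3) asks, for every $a$, for such a function $m$ with
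$$
\sum_{\la_l>2R}\exp(a\la_l^{1/4})\,\bigl|y_l^{[3]}(0)-\overline{m(\la_l)}\,y_l^{[2]}(0)\bigr|^2<\infty .
$$
\end{example}

The next corollary shows how much freedom the spectral measure has.

\begin{cor}\label{cor}
\begin{enumerate}
\item For every admissible chain and every scalar measure $\sigma\ge0$ on $(2R,\infty)$ that satisfies (S-2) in place of $\Sigma_{pp}$, the measure $\xi^*\xi\,d\sigma$ is spectral.
\item A spectral measure remains spectral if it is replaced on a bounded interval by any finite non-negative matrix measure. The same holds if one adds $\Sigma'\ge0$ with $\int e^{ar}d\tr\Sigma'<\infty$ for all $a$.
\item If $p\ge2$, $\Sigma$ is spectral and $b>0$, then the measure obtained from $\Sigma$ by adding $e^{-br}I\,dt$ on $t>0$ is not spectral.
\end{enumerate}
\end{cor}

The perturbation in part 3 has smooth Fourier transforms and is harmless for $p=1$. So conditions of the classical type alone cannot describe the spectral measures when $n\ge4$.

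The proof uses several known tools. These are the Riemann--Hilbert method \cite{BC,BDT}, the separation of low energies by a circle \cite{DZ}, dressing by Birkhoff factorization \cite{SW}, and Phragm\'en--Lindel\"of arguments as in \cite{Yur02,Ben}. Positivity was used to prove solvability in \cite{BDT,Yur95,B24}. The new elements are condition (S-3), the construction from $\Sigma$ of an approximate Weyl--Yurko matrix near $\la=\infty$, and a vanishing lemma that needs nothing at low energies except $\Sigma\ge0$.

Section~\ref{sec:pre} contains preliminaries. In Section~\ref{sec:sd}, we prove necessity and uniqueness. The main equation is built and solved in Section~\ref{sec:main}, and $F$ is reconstructed in Section~\ref{sec:rec}. Section~\ref{sec:solve} completes the proofs, and Section~\ref{sec:concl} lists some open questions.

\section{Preliminaries}\label{sec:pre}

We use the following notation.
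\begin{itemize}
\item $\rho$ is an $n$-th root of $\la$, $D=D(\rho)=\diag(1,\rho,\dots,\rho^{n-1})$, and $X^\flat=D^{-1}XD$. Thus $X^\flat_{jk}=\rho^{k-j}X_{jk}$.
\item $\cS=\{\pi/3\le|\arg\la|\le2\pi/3\}$ and $\gamma=\sin\frac{\pi}{3n}$.
\item $R$ is a large radius that may be increased, and $C$ denotes various constants. Asymptotic relations refer to $\la\to\infty$.
\item $X_\pm$ are boundary values from above and from below.
\item A locally integrable function $G$ \emph{has jump} $\nu$, where $\nu$ is a measure on $\mathbb R$, if $\bar\partial G=-\pi\nu$. For example, $M$ in \eqref{nev} has jump $\Sigma$. For continuous boundary values, this means $2\pi i\,d\nu=(G_+-G_-)\,dt$.
\end{itemize}
The entries of $\cC(x,\la)$ are entire in $\la$ and are $O(e^{Cr})$.

\subsection{The free equation}

In each closed half-plane $\pm\Im\la\ge0$, choose $\rho$ continuously. Number the roots $\kappa_k=\rho\omega_k$ of $(-1)^p\kappa^n=\la$ by increasing real part. The $\omega_k$ are then constant, and $\Re\kappa_{n+1-k}=-\Re\kappa_k$. We have $\Re\kappa_k=\Re\kappa_{k+1}$ exactly on $\Gamma_k$, and $|\Re\kappa_k|\ge\gamma r$ in $\cS$.

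Put $K=\diag(\kappa_k)$ and $V=[\omega_k^{j-1}]_{j,k=1}^n$. Let $U^0$ be the upper-triangular matrix for which $VU^0$ is unipotent. Then
\begin{equation}\label{free}
\Phi^0(x,\la)=DVe^{xK}U^0D^{-1}
\end{equation}
solves \eqref{sys} with $F=0$, and $\cM^0=\Phi^0(0,\cdot)$ is unipotent. The $(k+1)$-th row of $(\cM^0)^{-1}$ consists of the coefficients of the polynomial $\prod_{j\le k}(s-\kappa_j)$. In particular, $\cM^0_{k+1,k}=\kappa_1+\dots+\kappa_k$, and this function has jump $\sigma^0_k\,dt$ on $\Gamma_k$.

Suppose that $\Phi=T\Phi^0$ with $T^\flat\to I$. Since $U^0$ is triangular,
\begin{equation}\label{est}
|\Phi_{jk}|\le Cr^{j-k}e^{x\Re\kappa_k},\qquad |(\Phi^{-1})_{kj}|\le Cr^{k-j}e^{-x\Re\kappa_k},\qquad x\ge0 .
\end{equation}
We will also use the fact that, for $c\ne0$ with $\Re c\ge0$, the map
\begin{equation}\label{lap}
f\mapsto\int_0^\infty f(s)e^{-cs\,\cdot}\,ds\quad\text{is bounded in }L_2(0,\infty).
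\end{equation}

\subsection{Analytic lemmas}

The first lemma is the Phragm\'en--Lindel\"of theorem for the left and right half-planes.

\begin{lem}\label{lem:PL}
Let $f=O(e^{Cr})$ be holomorphic for $|\la|>R$. If $f=O(|\la|^\alpha)$ on the imaginary axis, then $f=O(|\la|^\alpha)$ in all directions. In particular, $f$ is holomorphic at infinity if $\alpha<1$, and $f\equiv0$ if $f$ decays exponentially in $r$ on that axis.
\end{lem}

Fix a sign and put $\Omega=\{\pm\Re\la>0,\ |\la|>R\}$. Fix a smooth function $0\le\chi\le1$ supported in $\Omega$, with $|\nabla\chi|\le C/|\la|$, that equals $1$ for $|\la|>2R$, $|\arg(\pm\la)|\le\pi/3$. Let $dA$ be the area measure.

\begin{lem}\label{lem:dbar}
Let $G$ have jump $\nu$ in $\Omega$. Suppose that the masses of $|G|\,dA$ and $|\nu|$ on $\operatorname{supp}\chi\cap\{|\la|<\tau\}$ are $O(\exp C\tau^{1/n})$, and that $G=O(|\la|^{-1-\delta})$ in $\cS$ for some $\delta>0$. Then
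\begin{equation}\label{green}
\lim_{\eps\downarrow0}\int\chi(t)\,e^{-\eps|t|^{3/4}}d\nu(t)=\frac1\pi\int G\,\bar\partial\chi\,dA,
\end{equation}
and the last integral converges absolutely. In particular, if $\Re\nu\ge0$ near infinity, then $\Re\nu$ has finite mass there.
\end{lem}

\begin{proof}
Test the equation $\bar\partial G=-\pi\nu$ against $\chi\exp(-\eps(\pm\la)^{3/4})$. This is allowed because $3/4>1/n$. The exponential is holomorphic and bounded by $1$ in $\Omega$, and outside a bounded set $\bar\partial\chi$ is supported in $\cS$. Dominated convergence gives \eqref{green}, and monotone convergence gives the last assertion.
\end{proof}

\begin{lem}\label{lem:herg}
Let $M$ have the form \eqref{nev} with $\Sigma\ge0$. Let a scalar function $E$ and a row $\beta$ be entire and $O(e^{Cr})$. If $G=E+\beta M\beta^\#$ is $O(|\la|^{1-1/n})$ in $\cS$, then, for some $c\in\mathbb C$,
$$
G(\la)=c+\int\Bigl(\frac1{t-\la}-\frac t{1+t^2}\Bigr)d\nu(t),\qquad d\nu=\beta\,d\Sigma\,\beta^*\ge0 .
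$$
\end{lem}

\begin{proof}
The function $G$ has jump $\nu$. Lemma~\ref{lem:dbar}, applied to $G/\la^2$ with both signs, gives $\int d\nu/(1+t^2)<\infty$. The difference between $G$ and the integral is entire. It is $O(e^{Cr})$ by the mean value property, and it is $o(|\la|)$ on the imaginary axis. By Lemma~\ref{lem:PL}, it is constant.
\end{proof}

\section{Spectral data}\label{sec:sd}

Let $F\in\bW[0,a]$. We study the Weyl--Yurko matrix of its extension by zero and compare it with an arbitrary Weyl function on $[0,a]$. The asymptotic part of the first lemma follows the usual scheme (see \cite{BC,SS}).

\begin{lem}\label{lem:dir}
There is a unipotent matrix $\cM(\la)$, holomorphic for nonreal $\la$ with $|\la|>R$ and continuous up to $\mathbb R$ from both sides, with the following properties.
\begin{enumerate}
\item $\Phi:=\cC\cM=T\Phi^0$, where $T^\flat\to I$ uniformly in $x\in[0,a]$ and in $\arg\la$.
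\item For $k=\overline{1,n-1}$, the $(k+1)$-th row $\xi^k$ of $\cM^{-1}$ satisfies (A-1) and (A-2). In particular, $\xi^0,\dots,\xi^{p-1}$, cut to their first $p$ entries, form an admissible chain.
\item With $p\times p$ blocks $N$ and $M_a=M_a^\#$,
\begin{equation}\label{block}
\cM=\begin{bmatrix}N&0\\ M_aN&(N^\#)^{-1}\end{bmatrix}.
\end{equation}
The function $M_a$ is holomorphic off $\Gamma_p$ and has jump $\sigma_p\,\xi^*\xi\,dt$ there, where $\xi=\xi^{p-1}\in\mathbb C^p$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in one closed half-plane. The substitution $Y=DVZ$ gives $Z'=(K+Q_0+Q_1)Z$, where $Q_0=V^{-1}(\diag F)V\in L_2$ and $\|Q_1\|_{L_1}=O(1/r)$. The diagonal entries of $Q_0$ equal $n^{-1}\tr F=0$. We look for $Z=(I+X)e^{xK}$ with $X=\cT(I+X)$, where
$$
(\cT X)_{jk}(x)=\int_{x_{jk}}^xe^{(\kappa_j-\kappa_k)(x-s)}\bigl((Q_0+Q_1)X\bigr)_{jk}(s)\,ds,
\qquad x_{jk}=\begin{cases}0,&j\le k,\\ a,&j>k.\end{cases}
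$$
The exponentials are bounded by $1$, so $\cT$ is uniformly bounded in $C[0,a]$.

In $\cT I$ and in the kernel of $\cT^2$, each entry $(Q_0)_{jl}$, $j\ne l$, is integrated against a bounded exponential whose exponent has derivative $\kappa_l-\kappa_j$. Approximating $Q_0$ by step functions, we get $\|\cT I\|\to0$ and $\|\cT^2\|\to0$. Hence $X$ exists and tends to zero uniformly. Since $X-\cT I=(I-\cT)^{-1}\cT(\cT I)$, we have
$$
\|X-\cT I\|_\infty\le C\bigl(\|\cT I\|_{L_2(0,a)}+1/r\bigr).
$$
By \eqref{lap}, on each real half-axis $(\cT I)(x)$ is square integrable in $r$ near infinity, uniformly in $x$. So $X(0,\cdot)$ is square integrable in $r$ as well.

Let $U$ be the upper-triangular matrix for which $V(I+X(0))U$ is unipotent. Then $U-U^0=O(|X(0)|)$. Put $\Phi=DV(I+X)e^{xK}UD^{-1}$ and $\cM=\Phi(0,\cdot)$. Conjugation by $e^{xK}$, $x\ge0$, is uniformly bounded on upper-triangular matrices. This gives part 1, together with $T^\flat(0,\la)-I=O(|X(0)|)$.

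Let $\cY_k(\la)$ be the span of the first $k$ columns of $\cM$, and let $\cY^0_k$ be the same for $\cM^0$. As $X(a)$ is upper-triangular, $\cY_k=\cC(a,\la)^{-1}\cY_k^0$. Hence $\cY_k$ is holomorphic off $\Gamma_k$. So is $\xi^k$, the unique row of the form $(*,\dots,*,1,0,\dots,0)$, with $1$ in position $k+1$, that annihilates $\cY_k$. On $\Gamma_k$, the difference $\xi^k_+-\xi^k_-$ annihilates $\cY_{k-1}$ and vanishes beyond position $k$. It therefore equals $-2\pi i\sigma_k\xi^{k-1}$, where $\sigma_k\,dt$ is the jump of $\cM_{k+1,k}=-\xi^k_k$. We have $\sigma_k/\sigma_k^0-1=O(|X_+(0)|+|X_-(0)|)$, which proves part 2.

The spaces $\cY^0_k(\bar\la)$ and $\cY^0_{n-k}(\la)$ are $B$-orthogonal, because the bracket of two exponential solutions is constant in $x$. Since $\cC^\#B\,\cC=B$, the same holds for $\cY_k$ and $\cY_{n-k}$. Thus $(\cM^\#B\cM)_{jk}=0$ for $j+k\le n$. The remaining entries coincide with those of $B$, as $\cM$ is unipotent. So $\cM^\#B\cM=B$, which gives \eqref{block}.

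Finally, $\cY_p$ is the graph of $M_a$. On $\Gamma_p$, both $\cY_{p,+}$ and $\cY_{p,-}$ contain $\cY_{p-1}$. Hence the anti-Hermitian matrix $M_{a,+}-M_{a,-}$ vanishes on $\ker\xi$ and is a multiple of $\xi^*\xi$. The factor is found from $(M_a)_{pp}=\cM_{p+1,p}$.
\end{proof}

\begin{lem}\label{lem:disc}
If $M$ is a Weyl function on $[0,a]$, then $M-M_a=O(e^{-\gamma ar})$ in $\cS$.
\end{lem}

\begin{proof}
By symmetry we may take $\Im\la>0$. Put $\Delta=N^\#(M-M_a)N$. For $c\in\mathbb C^p$, the solution $\Phi\col{c}{\Delta c}$ satisfies $v(0)=Mu(0)$. Its value at $a$ is $DT^\flat Vz$, where
$$
z=e^{aK}U^0\zeta,\qquad \zeta=D^{-1}\col{c}{\Delta c}.
$$
Denote the first and last $p$ entries of a vector by one and two primes. We have $\Im(u^*v)(a)=r^{n-1}(q(z)+o(|z|^2))$, with a Hermitian form $q$ that depends continuously on $\arg\la$. This form is negative definite on $\{z'=0\}$, by \eqref{lagr} for free solutions on $(-\infty,0)$. So \eqref{disc} gives $|z''|\le C|z'|$. Since $U^0$ is upper-triangular, it follows that $|\zeta''|\le Ce^{-2\gamma ar}(|\zeta'|+|\zeta''|)$. Hence $\Delta=O(r^ne^{-2\gamma ar})$. The matrix $N^{-1}$ is polynomially bounded, and the lemma follows.
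\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm}]
Let $M$ be a Weyl function of $F\in\bW$ with measure $\Sigma$. Fix $b>0$, take $a>b/\gamma$, and apply the last two lemmas to $F$ on $[0,a]$. All roots below are principal.

In the left half-plane, $e^{b(-\la)^{1/n}}\tr(M-M_a)$ has jump $e^{br}\tr\Sigma$ and decays exponentially in $\cS$. Lemma~\ref{lem:dbar} gives (S-1) with the rate $b$.

In the right half-plane, the columns $\eta_j$ are holomorphic and $\xi\eta_j=0$. So $e^{b\la^{1/n}}\eta_j^\#(M-M_a)\eta_j$ has jump $e^{br}\eta_j^*\,d\Sigma\,\eta_j$. Lemma~\ref{lem:dbar} gives (S-3) with the rate $b$.

For real $x$ with $|x|<b$, consider $G=\frac\pi n\la^{-1}e^{ix\la^{1/n}}(M-M_a)_{pp}$. In the variable $r$, its jump is $e^{ixr}(d\mu-h_p\,dr)$. The measure $\mu$ is tempered by \eqref{nev}. By \eqref{green}, whose convergence is locally uniform in $x$, the Fourier transform of $\chi\,(d\mu-h_p\,dr)$ is continuous on $(-b,b)$. Now $\chi h_p\in L_2$, and $(1-\chi)\mu$ has compact support. Therefore $\hat\mu\in L_{2,loc}(-b,b)$. Since $b$ is arbitrary, (S-1)--(S-3) hold.
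\end{proof}

The next lemma shows that $M$ controls the whole Weyl--Yurko matrix. It gives uniqueness, and it will let us glue local solutions.

\begin{lem}\label{lem:uniq}
There is $c\in(0,1)$, depending only on $n$, with the following property. If $F,\tilde F\in\bW[0,a]$ have a common Weyl function on $[0,a]$, then they are equivalent on $[0,ca]$, with $g(0)=I$.
\end{lem}

\begin{proof}
Put $\delta^k=\xi^k-\tilde\xi^k$. These rows are polynomially bounded. Call a function \emph{small} if it is $O(e^{-c'ar})$ in $\cS$ for some $c'>0$ that depends only on $n$. By \eqref{block}, $\xi^p=(-e_p^TM_a,\ e_p^T)$. So $\delta^p$ is small by Lemma~\ref{lem:disc}.

Suppose that $\delta^k$ is small for some $2\le k\le p$. In the half-plane $\Omega$ around $\Gamma_k$, the rows $\xi^{k-1}$ and $\tilde\xi^{k-1}$ are holomorphic. The entry $\delta^k_k$ has jump $-(\sigma_k-\tilde\sigma_k)\,dt$. Hence the small row
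$$
\zeta=\delta^k-\delta^k_k\,\tilde\xi^{k-1}
$$
has jump $-\sigma_k\delta^{k-1}dt$. Let $\rho$ now be the branch of $(\pm\la)^{1/n}$ that is positive on $\Gamma_k$. The scalar function $e^{b\rho}\zeta\,(\delta^{k-1})^\#$ has jump $-e^{br}\sigma_k|\delta^{k-1}|^2dt$. Take $b=c'a/2$, where $c'$ corresponds to $\zeta$. Since $\sigma_k/\sigma_k^0\to1$, Lemma~\ref{lem:dbar} gives
$$
\int_{\Gamma_k,\ |t|>2R}e^{br}|\delta^{k-1}(t)|^2\,|dt|<\infty .
$$
The derivative of $\delta^{k-1}$ is polynomially bounded on $\Gamma_k$, so $\delta^{k-1}=O(e^{-br/4})$ there. The Phragm\'en--Lindel\"of theorem in the upper and lower half-planes now gives
$$
|\delta^{k-1}|\le C|\la|^C\exp\Bigl(-\frac{br}4\,\frac{\sin((\pi-\vartheta)/n)}{\sin(\pi/n)}\Bigr),
$$
where $\vartheta$ is the angle between $\la$ and $\Gamma_k$. Thus $\delta^{k-1}$ is small.

By induction, $N-\tilde N$ is small, and by \eqref{block} so is $\cM^{-1}\tilde\cM-I$. Consider the entire function
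$$
\cC\tilde\cC^{-1}=T\Phi^0\,(\cM^{-1}\tilde\cM)\,(\Phi^0)^{-1}\tilde T^{-1}.
$$
By \eqref{est}, $(\cC\tilde\cC^{-1})^\flat\to I$ in $\cS$ if $x\le ca$ with a suitable $c$. Its $(j,k)$ entry is then $\delta_{jk}+o(r^{j-k})$. By Lemma~\ref{lem:PL}, $\cC\tilde\cC^{-1}$ is a unipotent matrix independent of $\la$. It is absolutely continuous in $x$, it preserves $B$, and it equals $I$ at $x=0$.
\end{proof}

If $F,\tilde F\in\bW$ have a common spectral measure, the corresponding Weyl functions differ by a Hermitian constant. This constant is removed by a constant equivalence. Lemma~\ref{lem:uniq} with $a\to\infty$ then proves the uniqueness in Theorem~\ref{thm}.

\section{Main equation}\label{sec:main}

From now on, $\Sigma$ satisfies (S-1)--(S-3), and $x_0>0$ is fixed. Let $\cL$ consist of the parts $|\la|>R$ of the two real half-axes and of the four oblique rays $\arg\la=\pm\pi/4,\pm3\pi/4$. Orient them in the direction of increasing $\Re\la$. We first construct a substitute for the Weyl--Yurko matrix.

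\begin{lem}\label{lem:M}
The integral \eqref{nev} converges; let $M$ be its value with $H=0$. For every $b>0$, there is a unipotent matrix $\cM(\la)$, holomorphic for $|\la|>R$ off $\cL$ and continuous up to $\cL$ from both sides, with the following properties.
\begin{enumerate}
\item In $\cS$, it has the form \eqref{block} with $M$ in place of $M_a$, and $\cM^\flat$ is bounded.
\item $|\cM^{-1}|\le C|\la|^C(1+|\Im\la|^{-1})$.
\item The matrix $J=\cM_-^{-1}\cM_+$ is $I+O(e^{-br})$ on the oblique rays. On the real axis,
\begin{equation}\label{jump}
J(t)=I+2\pi i\sum_{k\colon t\in\Gamma_k}\sigma_k^0(t)\,(1+h_k(r))\,E_{k+1,k},
\end{equation}
where all $h_k$ are square integrable near infinity and tend to zero.
\end{enumerate}
\end{lem}

\begin{proof}
Take a chain from (S-3) with a large $a$. Let $N^{-1}$ be the matrix with the rows $\xi^0,\dots,\xi^{p-1}$. Then $N_{jk}=O(r^{j-k})$.

\emph{Growth of $\Sigma$.} By (S-2), the convolution of $\mu$ with any Schwartz function whose Fourier transform has compact support is bounded. Choose such a function that is non-negative, and positive on $[-1,1]$. Since $d\mu+dr\ge0$, we see that $|\mu|([s,s+1])$ is bounded in $s$. Hence $\Sigma_{pp}([0,\tau])=O(\tau^{1+1/n})$.

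For large $t$, write $d\Sigma=\xi^*\xi\,d\Sigma_{pp}+d\Sigma'$. Since $e_j=\eta_j+\xi_je_p$, each term of $d\Sigma'_{jk}$ contains $\eta_j$ or $\eta_k$. By (S-3) and the Cauchy--Schwarz inequality, $\int^\infty e^{ar/3}|d\Sigma'|<\infty$. Together with (A-1) and (S-1), this gives $|\Sigma_{jk}|([-\tau,\tau])=O(\tau^{1+(n+1-j-k)/n})$. So \eqref{nev} converges, and
\begin{equation}\label{Mjk}
M_{jk}=O(r^{n+1-j-k})\quad\text{in }\cS .
\end{equation}

\emph{Smoothing of $\Sigma_{pp}$.} Let $\theta$ be a real even Schwartz function such that $\hat\theta$ has compact support and equals $1$ on $[-a,a]$. Put $h_p=\mu*\theta$. By (S-2), $h_p$ is smooth, belongs to $L_2$, and tends to zero. Let $\varkappa$ be the Cauchy transform of the unit mass at zero minus $\theta\,ds$. For $\Im z>0$,
$$
\varkappa(z)=i\int_0^\infty(1-\hat\theta(x))e^{izx}dx=\frac1z\int_a^\infty\hat\theta'(x)e^{izx}dx,
$$
and $\varkappa^\#=\varkappa$. Thus $|\varkappa(z)|\le C|z|^{-1}(1+|z|)^{-2}e^{-a|\Im z|}$. The function $q(z)=\int\varkappa(z-s)\,d\mu(s)$ has jump $d\mu-h_p\,ds$, and
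$$
|q(z)|\le C\bigl(1+|\Im z|^{-1}\bigr)e^{-a|\Im z|}.
$$

\emph{Definition of $\cM$.} Put $\rho_\pm=(\pm\la)^{1/n}$ and define, for $|\la|>2R$,
\begin{align*}
\check M&=M-\frac{\rho_+}{\pi}\,q(\rho_+)\,\xi^\#\xi-e^{-a\rho_+/3}\int_{2R}^\infty\frac{e^{ar/3}\,d\Sigma'(t)}{t-\la},&&|\arg\la|<\pi/4,\\
\check M&=M-e^{-a\rho_-/3}\int_{-\infty}^{-2R}\frac{e^{ar/3}\,d\Sigma(t)}{t-\la},&&|\arg(-\la)|<\pi/4,
\end{align*}
and $\check M=M$ in the two remaining sectors. Under the integrals, $r=|t|^{1/n}$. Then $\check M^\#=\check M$. On the negative half-axis, $\check M$ has no jump. On the positive one, it has the smooth jump $\sigma_p^0(1+h_p)\,\xi^*\xi\,dt$, so it is continuous up to the axis. On the oblique rays, the subtracted terms decay exponentially, at a rate that tends to infinity with $a$.

Increase $R$ and define $\cM$ by \eqref{block} with $\check M$ in place of $M_a$. Part 1 follows from \eqref{Mjk}, and part 2 follows from the formulas for $\check M$. On the oblique rays, $J-I$ has the single block $N^\#(\check M_+-\check M_-)N$, which is $O(e^{-br})$ if $a$ is large. On the real axis,
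$$
J=\begin{bmatrix}N_-^{-1}N_+&0\\ N_+^*(\check M_+-\check M_-)N_+&(N_-^{-1}N_+)^*\end{bmatrix}.
$$
By (A-2) and the relation $\xi N=e_p^T$, this has the form \eqref{jump} with $h_{n-k}=\overline{h_k}$.
\end{proof}

Apply the lemma with $b=2x_0+3$. For $x\in[0,x_0+1]$ and $\la\in\cL$, put
$$
w(x,\la)=\Phi^0_-J\,(\Phi^0_+)^{-1}-I=\Phi^0_-\bigl(J(J^0)^{-1}-I\bigr)(\Phi^0_-)^{-1},\qquad J^0=(\cM^0_-)^{-1}\cM^0_+ .
$$
By \eqref{est}, $w^\flat=O(r^ne^{-r})$ on the oblique rays. On the real axis, $J(J^0)^{-1}-I=2\pi i\sum\sigma_k^0h_kE_{k+1,k}$. By \eqref{free} and the triangularity of $U^0$, the matrix $w^\flat$ is there a finite sum of constant multiples of
\begin{equation}\label{terms}
h_k(r)\,e^{x(\kappa_j-\kappa_l)}\,VE_{j,l}V^{-1},\qquad j\le k+1,\quad l\ge k,\quad \la\in\Gamma_k .
\end{equation}
In these terms, $\Re(\kappa_j-\kappa_l)\le0$.

Lift $\cL$ and $w^\flat$ to the $\rho$-plane. We get a union $\cL'$ of finitely many rays. The norms of $w^\flat$ in $L_2(\cL')$ and $L_\infty(\cL')$ tend to zero as $R\to\infty$, uniformly in $x$. Let
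$$
\mathcal Kf(\rho)=\frac1{2\pi i}\int_{\cL'}\frac{f(s)\,ds}{s-\rho}.
$$
Its boundary values $\mathcal K_\pm$ are bounded in $L_2(\cL')$, uniformly in $R$. So, for large $R$, the \emph{main equation}
\begin{equation}\label{main}
Z=\mathcal K_-\bigl((I+Z)\,w^\flat\bigr)
\end{equation}
has a unique solution $Z(x,\cdot)\in L_2(\cL')$, given by the Neumann series. Equivalently (see \cite[Chapter 7]{Deift}),
$$
T_1^\flat:=I+\mathcal K\bigl((I+Z)w^\flat\bigr)
$$
is the only function in $I+\mathcal KL_2$ with $T^\flat_{1,+}=T^\flat_{1,-}(I+w^\flat)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{T1}
|T_1^\flat-I|\le C\dist(\rho,\cL')^{-1/2}.
\end{equation}
For $\epsilon=e^{2\pi i/n}$, uniqueness gives
\begin{equation}\label{rot}
T_1^\flat(\epsilon\rho)=D(\epsilon)^{-1}T_1^\flat(\rho)D(\epsilon).
\end{equation}
Hence $T_1=DT_1^\flat D^{-1}$ is a single-valued function of $\la$. The matrix $\Phi_1=T_1\Phi^0$ satisfies $\Phi_{1,+}=\Phi_{1,-}J$ on $\cL$, and $T_1^\flat\to I$ in $\cS$.

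\begin{lem}\label{lem:F1}
The matrix $\Phi_1$ solves \eqref{sys} on $[0,x_0+1]$ with a diagonal traceless matrix $F_1\in L_2$ in place of $F$. Here, with $\Lambda_0=\Lambda(1)$,
\begin{equation}\label{F1}
F_1(x)=\lim_{\tau\to\infty}\frac1{2\pi i}\int_{\cL',\ |\rho|<\tau}\bigl[\Lambda_0,\,(I+Z)w^\flat\bigr]\,d\rho\qquad\text{in }L_2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\Lambda^\flat=\rho\Lambda_0$ and $\partial_xw^\flat=\rho[\Lambda_0,w^\flat]$. First replace $w^\flat$ by zero for $|\rho|>\tau$. Then $T_1^\flat$ is smooth in $x$ and equals $I+T^{(1)}/\rho+O(\rho^{-2})$. The commutator $F_1=[T^{(1)},\Lambda_0]$ is the integral in \eqref{F1}, with $Z$ taken from the truncated equation. It is traceless, and it is diagonal by \eqref{rot}. The function
$$
\partial_xT_1^\flat+\rho[T_1^\flat,\Lambda_0]-F_1T_1^\flat
$$
satisfies the same jump relation as $T_1^\flat$ and is $O(1/\rho)$, so it lies in $\mathcal KL_2$. By uniqueness, it vanishes. This is the required equation for $\Phi_1$.

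Now let $\tau\to\infty$. The truncations of $w^\flat$ converge in $L_2\cap L_\infty$, uniformly in $x$. Hence $Z$ converges in $L_2(\cL')$, $T_1^\flat$ converges at each point off $\cL'$, and $\int Zw^\flat d\rho$ converges, all uniformly in $x$. The integral of $w^\flat$ over the lifted oblique rays also converges uniformly.

It remains to consider the terms \eqref{terms}. Since $[\Lambda_0,VE_{j,l}V^{-1}]=(\omega_j-\omega_l)VE_{j,l}V^{-1}$, those with $j=l$ drop out. The integrals of the others converge in $L_2(dx)$ by \eqref{lap}. So the truncated matrices $F_1$ converge in $L_2$, and we can pass to the limit in the integrated form of \eqref{sys}.
\end{proof}

\section{Reconstruction formulas}\label{sec:rec}

The matrix $F_1$ accounts only for high energies, and it need not be self-adjoint. We now correct it. Let $\cC_1$ be the fundamental matrix of \eqref{sys} for $F_1$ with $\cC_1(0,\la)=I$, and put
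$$
\cA(\la)=\Phi_1(0,\la)\,\cM(\la)^{-1},\qquad L(x,\la)=\cC_1(x,\la)\,\cA(\la).
$$
Then
\begin{equation}\label{LM}
L(x,\la)\,\cM(\la)=\Phi_1(x,\la).
\end{equation}

\begin{lem}
The function $\cA$ is holomorphic for $|\la|>R$ and at infinity, and $\cA(\infty)$ is unipotent.
\end{lem}

\begin{proof}
The matrices $\Phi_1(0,\cdot)$ and $\cM$ satisfy the same jump relation on $\cL$. Near $\cL$, the first is a Cauchy integral of an $L_2$-function multiplied by continuous factors, and the second is continuous up to $\cL$. So $\cA$ is holomorphic across $\cL$ by Morera's theorem.

By \eqref{T1} and part 2 of Lemma~\ref{lem:M}, the integral of $|\cA|^{1/2}$ over the unit disc centered at $\la$ is $O(|\la|^C)$. By subharmonicity, $\cA$ is polynomially bounded. In $\cS$, we have $\cA^\flat=(I+o(1))(\cM^0)^\flat(\cM^\flat)^{-1}$, and the last two factors are bounded and unipotent. Thus $\cA_{jk}\to\delta_{jk}$ for $j\le k$, and $\cA_{jk}=O(r^{n-1})$ for $j>k$. It remains to apply Lemma~\ref{lem:PL}.
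\end{proof}

Increase $R$ so that $\cA$ is invertible for $|\la|\ge R$. The following lemma is the key step. It uses the positivity of the original measure $\Sigma$.

\begin{lem}\label{lem:van}
Let $x\in[0,x_0]$, and let $f(\la)$ be an entire row with $fL(x,\cdot)^{-1}=O(1/\la)$. Then $f\equiv0$.
\end{lem}

\begin{proof}
Write $f=(\alpha,\beta)$ in the coordinates $(u,v)$. Clearly, $f=O(e^{Cr})$. By \eqref{LM} and \eqref{est}, in $\cS$ we have
\begin{equation}\label{fM}
f\cM=\bigl((\alpha+\beta M)N,\ \beta(N^\#)^{-1}\bigr),\qquad
|(f\cM)_k|\le Cr^{-k}e^{x\Re\kappa_k}.
\end{equation}
Therefore
$$
G:=(\alpha+\beta M)\beta^\#=\sum_{k=1}^p\pm(f\cM)_k\,(f\cM)^\#_{n+1-k}=O(r^{-n-1})=o(1/\la)\quad\text{in }\cS,
$$
because the exponentials cancel. Apply Lemma~\ref{lem:herg} to $G$. We get
$$
\Im G(iy)=\Im c+\int\frac{y\,d\nu(t)}{t^2+y^2}.
$$
Letting $y\to+\infty$, we find first that $\Im c=0$, and then that $\nu(\mathbb R)=\lim y\Im G(iy)=0$. Thus $\beta\,d\Sigma\,\beta^*=0$, and so $\beta\,d\Sigma=0$.

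It follows that $\alpha+\beta M$ has no jump. It is entire and $O(e^{Cr})$, and by \eqref{fM} it tends to zero in $\cS$. By Lemma~\ref{lem:PL}, it vanishes. Hence $(f\cM)_k=0$ in $\cS$ for $k\le p$.

Now consider $fL(x+1,\cdot)^{-1}$. It is holomorphic for $|\la|>R$ and is $O(e^{Cr})$. In $\cS$, it equals $f\cM\,\Phi_1(x+1,\cdot)^{-1}$, where only the indices $k>p$ contribute. By \eqref{fM} and \eqref{est}, it is $O(r^Ce^{-\gamma r})$ there. By Lemma~\ref{lem:PL}, it vanishes identically.
\end{proof}

We need Birkhoff's factorization theorem in the following form.

\begin{prop}[see \cite{CG}]\label{prop:B}
Let a matrix function $L$ be holomorphic and invertible near the circle $|\la|=R$. Then $L=L_{e}\diag(\la^{k_j})L_{i}$. Here $L_{i}$ is holomorphic and invertible in the closed disc, and $L_{e}$ is holomorphic and invertible in the closed exterior, including infinity. The sum of the integers $k_j$ is the winding number of $\det L$. The loops with all $k_j=0$ form an open subset of the Wiener algebra. On this subset, the factors normalized by $L_e(\infty)=I$ depend analytically on $L$.
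\end{prop}

For $L=L(x,\cdot)$, the winding number is zero, since $\det\cC_1=1$. The factor $L_i$ extends to an invertible matrix function on all of $\mathbb C$, by the factorization formula. If some $k_j$ were positive, the $j$-th row of $L_i$ would contradict Lemma~\ref{lem:van}. So all $k_j$ vanish. For each $x\in[0,x_0]$, there is therefore a unique function $P=I+P^{(1)}(x)/\la+\dots$, holomorphic and invertible for $R\le|\la|\le\infty$, such that
\begin{equation}\label{fact}
\cC_2(x,\la):=P(x,\la)L(x,\la)
\end{equation}
is entire and invertible. Since $L$ is absolutely continuous in $x$ with values in the Wiener algebra, so are $P$ and $\cC_2$. The entire function
$$
\cC_2'\cC_2^{-1}=P'P^{-1}+P(\Lambda+F_1)P^{-1}
$$
equals $\Lambda+F_2+O(1/\la)$, where
\begin{equation}\label{F2}
F_2=F_1+(-1)^p[P^{(1)},E_{n,1}].
\end{equation}
Hence it equals $\Lambda+F_2$. The commutator in \eqref{F2} is continuous and traceless, and it is supported in the first column and the last row. So $F_2$ is lower-triangular and satisfies (W-1) on $[0,x_0]$.

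At $x=0$ we have $P=\cA(\infty)\cA^{-1}$, so $\cC_2(0,\la)=\cA(\infty)$.

\section{Solvability}\label{sec:solve}

\begin{lem}\label{lem:loc}
For each $x_0>0$, there is $F\in\bW[0,x_0]$ for which $M$ is a Weyl function on $[0,x_0]$.
\end{lem}

\begin{proof}
\emph{Step 1: self-adjointness.} Let $g(x)$ be absolutely continuous and unipotent. Then $gE_{n,1}g^{-1}=E_{n,1}$, and $g\Lambda g^{-1}-\Lambda$ is lower-triangular. So multiplying a fundamental matrix by $g$ on the left preserves the form \eqref{sys} and condition (W-1). Also, $g^\flat\to I$.

Put $\cC_3=\cA(\infty)^{-1}\cC_2$, so that $\cC_3(0,\la)=I$. Since $P^\flat=I+O(1/r)$, relations \eqref{LM} and \eqref{fact} give
\begin{equation}\label{C3}
\cC_3\cM=T\Phi^0,\qquad T^\flat\to I\quad\text{in }\cS .
\end{equation}
Write $X^\dagger=B^{-1}X^\#B$. In $\cS$, we have $\cM\cM^\dagger=I$ by \eqref{block}, and also $\Phi^0(\Phi^0)^\dagger=I$. Hence $S:=\cC_3\cC_3^\dagger=TT^\dagger$. As $B$ is antidiagonal, $(T^\dagger)^\flat\to I$, and so $S^\flat\to I$ in $\cS$. By Lemma~\ref{lem:PL}, $S=S(x)$ is unipotent and independent of $\la$.

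Clearly, $S^\dagger=S$ and $S(0)=I$. Let $S^{-1/2}$ be given by the binomial series in $S-I$, which is finite, and put
\begin{equation}\label{Cfin}
\cC=S^{-1/2}\cC_3,\qquad F=\cC'\cC^{-1}-\Lambda .
\end{equation}
Then $\cC\cC^\dagger=I$. Differentiating and using $\Lambda^\dagger=-\Lambda$, we get $F^\dagger=-F$, which is (W-2). So $F\in\bW[0,x_0]$, and \eqref{C3} remains true for $\Phi:=\cC\cM$.

\emph{Step 2: the Weyl property.} At $x=x_0$, consider the projection $\Pi$ and the function $\mathcal G$ given by
$$
\Pi=\cC\begin{bmatrix}I&0\\ M&0\end{bmatrix}\cC^{-1},\qquad
\mathcal G=\bigl(\Pi-\tfrac12I\bigr)B=\cC\begin{bmatrix}0&I/2\\ I/2&M\end{bmatrix}\cC^\# .
$$
In $\cS$, we have $\Pi=\Phi\blk{I}{0}{0}{0}\Phi^{-1}$, so $\mathcal G=O(r^{n-1})$ by \eqref{est}. For each constant column $d$, Lemma~\ref{lem:herg} applies to $d^*\mathcal Gd$. The constant in that lemma is real, because $\mathcal G^\#=\mathcal G$. Thus $\Im(d^*\mathcal Gd)\ge0$ for $\Im\la>0$.

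Fix such a $\la$, and let $Y$ be the value at $x_0$ of a solution with $v(0)=Mu(0)$. Then $\Pi Y=Y$. For $d=B^{-1}Y$, we have $d^*=Y^*B$, and hence
$$
d^*\mathcal Gd=\tfrac12\,Y^*BY=i\Im(u^*v)(x_0).
$$
This gives \eqref{disc}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm}]
For $j=1,2,\dots$, let $F^{(j)}$ be given by Lemma~\ref{lem:loc} with $x_0=j$. The function $M$ is the same for all $j$, and by \eqref{lagr} it is a Weyl function of $F^{(j+1)}$ on $[0,j]$. By Lemma~\ref{lem:uniq}, $F^{(j+1)}$ and $F^{(j)}$ are equivalent on $[0,cj]$, by means of a matrix $g$ with $g(0)=I$. Extend $g$ as a constant beyond $cj$ and apply it to $F^{(j+1)}$. This preserves \eqref{disc}.

Proceeding by induction, we arrange that $F^{(j+1)}=F^{(j)}$ on $[0,cj]$ for all $j$. The limit $F$ belongs to $\bW$, and $M$ is a Weyl function of $F$. Its measure is $\Sigma$. Necessity and uniqueness were proved in Section~\ref{sec:sd}.
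\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In part 1, $\xi_p=1$, and the integrals in (S-1) and (S-3) vanish. In part 2, $\mu$ changes by a measure with finite moments of all orders, so $\hat\mu$ changes by a smooth function. The integrals in (S-1) and (S-3) stay finite. In part 3, $|\eta_1|\ge1$ for every chain, so (S-3) fails for $a>b$.
\end{proof}

The proof gives the following method for Problem~\ref{ip}.

\begin{alg}
Let $\Sigma$, the chains from (S-3), and $x_0>0$ be given.
\begin{enumerate}
\item Construct $\cM$ and $J$ as in Lemma~\ref{lem:M}.
\item Solve the main equation \eqref{main} and find $F_1$ by \eqref{F1}.
\item Factorize $L=\cC_1\cA$ as in \eqref{fact}.
\item Find $F$ on $[0,x_0]$ by \eqref{Cfin}. It is equivalent on $[0,cx_0]$ to the solution on the half-line.
\end{enumerate}
\end{alg}

\begin{remark}
Suppose that $\hat\mu\in C^\infty(\mathbb R)$ and that the chains can be chosen with $h_k$ decaying faster than any power. Then $h_p$ is a Schwartz function, and all $x$-derivatives of $w^\flat$ belong to $L_1\cap L_\infty$. So $F_1$, $P$ and $S$ are smooth. The gluing matrices $g$ are smooth too, and they can be extended smoothly by extending $\log g$. In this case \eqref{eq} is a classical differential equation with $C^\infty$ coefficients.
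\end{remark}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm} solves the Gelfand--Levitan problem in the class $\bW$ for every even order. It differs from the earlier higher-order results in the following ways.
\begin{enumerate}
\item The only datum is the spectral measure of one boundary value problem.
\item The coefficients need not be analytic or even be functions, and they may grow arbitrarily. The deficiency indices are not restricted.
\item The conditions are necessary and sufficient. They involve no simplicity or separation of spectra, no model problem to be found, and no assumption on the solvability of an equation.
\end{enumerate}

Several questions remain open.
\begin{enumerate}
\item Describe the spectral measures for coefficients of a prescribed Sobolev smoothness. We have given only a sufficient condition for smoothness.
\item Find the best constants in the local statements, including Lemma~\ref{lem:uniq}. This should lead to a description of the spectral measures on a finite interval with a singular end.
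\item Treat odd orders, for which a characteristic function has to replace the measure.
\end{enumerate}

\end{document}
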